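\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Aut}{\operatorname{Aut}(\mathbb D)}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Contractibility of BMO Teichm\"uller spaces]
{Analytic sections and contractibility of BMO Teichm\"uller spaces via the Cauchy integral trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

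\begin{abstract}
We prove that the Douady--Earle section of the $BMO$ Teichm\"uller space is real-analytic. This solves the problem of its continuity and shows that the $BMO$ Teichm\"uller space of every Fuchsian group is contractible. Using harmonic maps, we show moreover that each of these spaces is real-analytically diffeomorphic to a Banach space. The proofs adapt the Cauchy integral trick from the theory of commutators, and they work in any lattice of Beltrami coefficients on which the Berezin transform is bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to determine the topology of the $BMO$ Teichm\"uller spaces by means of a tool from weighted norm inequalities. These spaces go back to Astala and Zinsmeister \cite{AZ}. Given a Fuchsian group $G$ acting on the unit disc $\D$, let $M_b(G)$ be the set of $G$-invariant Beltrami coefficients $\mu$ for which
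$$
\frac{|\mu(z)|^2}{1-|z|^2}\,dA(z)
$$
is a Carleson measure. Its quotient by Teichm\"uller equivalence is denoted by $T_b(G)$. For the trivial group one obtains the space $T_b$ of absolutely continuous circle homeomorphisms whose derivative is an $A_\infty$ weight, taken modulo M\"obius transformations \cite{AZ,FKP}.

Our tool is the \emph{Cauchy integral trick} of Coifman, Rochberg and Weiss \cite{CRW}, which B\'enyi, Martell, Moen, Stachura and Torres \cite{BMMST} turned into a general method. The iterated commutators of an operator $S$ with $b\in BMO$ are the derivatives of the family $e^{zb}Se^{-zb}$. A bound for the size of this family on a complex disc therefore controls all of them, with no further analysis of the operator. We apply this principle to two nonlinear operators, the barycentric and the harmonic extension of a circle homeomorphism.

Douady and Earle \cite{DE} showed that the barycentric extension gives a conformally natural, real-analytic section of the projection onto the universal Teichm\"uller space. They deduced that the Teichm\"uller space of any Fuchsian group is contractible. Cui and Zinsmeister \cite{CZ} proved that this section maps $T_b(G)$ into $M_b(G)$, but its continuity in the Carleson norm has been known only at the origin. Wei and Zinsmeister \cite{WZ} discuss this problem. They point out that continuity would make every $T_b(G)$ contractible, which was known only for the trivial group (see also \cite{FH}). On the smaller $VMO$ Teichm\"uller space the section is continuous by a theorem of Tang, Wei and Shen \cite{TWS}. There, Wei and Matsuzaki \cite{WM} constructed a real-analytic section from the heat kernel extension of \cite{FKP}, and they left the $BMO$ case open. Matsuzaki and Tao \cite{MT} have asked for a real-analytic section on an intermediate space. Our main result is the following; the definitions are recalled in the next section.

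\begin{theorem}\label{thm:main}
Let $G$ be any Fuchsian group.
\begin{enumerate}
\item[(a)] The Douady--Earle section $T_b(G)\to M_b(G)$ is real-analytic. In particular, $T_b(G)$ is contractible.
\item[(b)] The Hopf differential of the harmonic extension is a real-analytic diffeomorphism from $T_b(G)$ onto the Banach space of $G$-invariant holomorphic quadratic differentials $\varphi$ for which $|\varphi(z)|^2(1-|z|^2)^3\,dA(z)$ is a Carleson measure.
\end{enumerate}
\end{theorem}

Part (b) is a $BMO$ version of Wolf's parametrization \cite{Wo} of the Teichm\"uller space of a compact surface. Its proof uses Markovic's solution \cite{Ma2} of the Schoen conjecture. Part (a) does not need that theorem; see Remark \ref{rem:indep}.

Let us explain where the trick enters. The result of \cite{CZ} rests on a pointwise estimate, going back to Cui \cite{Cui}, that bounds the dilatation of the barycentric extension by an average of the dilatation of any other extension. It says nothing about the \emph{difference} of two barycentric extensions. In the $VMO$ setting one can make up for this by dominated convergence, but that is not available for Carleson measures. We prove instead that a size estimate survives when the circle homeomorphism is perturbed in complex directions, so that it no longer maps the circle to itself. Cauchy's formula then bounds the derivatives of all orders. The trick is used once more, in its original form, to prove the size estimate: there we conjugate the Beurling transform by exponentials of a $BMO$ function.

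Some of the ingredients are familiar. Complexifying with independent Beltrami coefficients on the two sides of the circle is Bers' simultaneous uniformization, and it is common in Teichm\"uller theory to deduce holomorphy from local boundedness \cite{SW,WM}. In Section \ref{sec:harmonic} we also borrow the iteration algorithm of Rubio de Francia \cite{RdF}. What is new are the pointwise bounds \eqref{eq:dom} and \eqref{eq:dominv} for the complexified operators.

These bounds involve only the Berezin transform, so the Carleson condition plays no special role. Theorems \ref{thm:DE} and \ref{thm:harm} cover at once the $VMO$ space, the space in the question of Matsuzaki and Tao, and the $p$-integrable Teichm\"uller spaces for all $p\ge1$ and all Fuchsian groups. We do not study the heat kernel extension itself.

Section \ref{sec:prelim} contains the notation and the results that we quote. The general principle and the barycentric extension are treated in Section \ref{sec:general}, and harmonic maps in Section \ref{sec:harmonic}. The applications, including Theorem \ref{thm:main}, are in Section \ref{sec:appl}.

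\section{Preliminaries}\label{sec:prelim}

We write $\av{g}$ for the mean of a function $g$ on the unit circle $\T$, and $\zeta$ for the identity function of $\T$. For $\gamma\in\Aut$ we put $\gamma^*\mu=(\mu\circ\gamma)\,\overline{\gamma'}/\gamma'$. The automorphisms
$$
\gamma_z(w)=\frac{w+z}{1+\bar zw},\qquad z\in\D,
$$
satisfy $\gamma_z'(0)>0$, so that $(\gamma_z^*\mu)(0)=\mu(z)$ for continuous $\mu$. The Beurling transform $S$ is the isometry of $L^2(\C)$ that sends $\bar\partial f$ to $\partial f$ whenever $\nabla f\in L^2(\C)$.

\subsection{Admissible spaces}
For $m\in L^\infty(\D)$ let $Bm$ be the Berezin transform of $|m|$,
$$
Bm(z)=\frac1\pi\int_\D|m\circ\gamma_z|\,dA
=\frac1\pi\int_\D|m(w)|\,\frac{(1-|z|^2)^2}{|1-\bar zw|^4}\,dA(w).
$$
Then $\|Bm\|_\infty\le\|m\|_\infty$ and $B(m\circ\gamma)=(Bm)\circ\gamma$ for $\gamma\in\Aut$.

\begin{definition}
A complex Banach space $X\subset L^\infty(\D)$ is \emph{admissible} if
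\begin{enumerate}
\item[(i)] $\|m\|_\infty\le\|m\|_X$;
\item[(ii)] $m\in X$ and $|m'|\le|m|$ imply that $m'\in X$ and $\|m'\|_X\le\|m\|_X$;
\item[(iii)] there is $L\ge1$ such that $Bm\in X$ and $\|Bm\|_X\le L\|m\|_X$ for all $m\in X$.
\end{enumerate}
\end{definition}

\subsection{Quasiconformal maps and Teichm\"uller spaces}
We refer to \cite{AIM,Le} for the facts in this subsection. If $\nu\in L^\infty(\C)$ and $\|\nu\|_\infty<1$, let $f^\nu$ be the quasiconformal map of the sphere with dilatation $\nu$ that fixes $0$, $1$ and $\infty$.

\begin{proposition}\label{prop:qc}
Let $k<1$.
\begin{enumerate}
\item[(a)] The family $\{f^\nu:\|\nu\|_\infty\le k\}$ is compact under uniform convergence in the spherical metric. If $\|\nu_j\|_\infty\le k$ and $\nu_j\to\nu$ in spherical measure, then $f^{\nu_j}\to f^\nu$.
\item[(b)] The map $\nu\mapsto f^\nu|_\T\in C(\T)$ is holomorphic on the open unit ball. It is bounded and Lipschitz on $\{\|\nu\|_\infty\le k\}$.
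\end{enumerate}
\end{proposition}

Let $M$ be the open unit ball of $L^\infty(\D)$. For $\mu\in L^\infty(\D)$ let $\hat\mu$ be its extension by $\overline{\mu(1/\bar z)}\,z^2/\bar z^2$ to $|z|>1$. The map $\mu\mapsto\hat\mu$ is real-linear and commutes with every $\gamma^*$. If $\mu\in M$, then $h_\mu=f^{\hat\mu}|_\T$ is a quasisymmetric homeomorphism of $\T$. Two coefficients $\mu,\mu'$ are \emph{equivalent} if $h_{\mu'}\circ h_\mu^{-1}$ is a M\"obius transformation.

Let $\cH$ be the closed subspace of $L^\infty(\D)$ formed by the bounded functions $(1-|z|^2)^2\,\overline{\varphi(z)}$ with $\varphi$ holomorphic. Given $\mu\in M$, let $F(z)=z+O(1/z)$ be the quasiconformal map with dilatation $\mu$ in $\D$ and $0$ outside. With $\mathcal S_F$ its Schwarzian derivative, we write the Bers projection as
$$
\beta(\mu)(z)=-\tfrac12\,(1-|z|^2)^2\,\bar z^{\,-4}\,\mathcal S_F(1/\bar z).
$$
The map $\beta:M\to\cH$ is holomorphic and commutes with every $\gamma^*$. Its fibers are the equivalence classes. Its image $T$, the universal Teichm\"uller space, is open in $\cH$.

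For an admissible $X$ we put $M_X=M\cap X$ and $\cH_X=\cH\cap X$, both with the topology of $X$. We give $T_X=\beta(M_X)$ the quotient topology.

We will compare $\beta$ with the linear operator
$$
P\mu(z)=\frac3\pi\int_\D\gamma_z^*\mu\,dA .
$$

\begin{lemma}\label{lem:bers}
We have $|P\mu|\le3B\mu$, and $P\lambda=\lambda$ for $\lambda\in\cH$. If $\|\mu\|_\infty\le k<1$, then
$$
|\beta(\mu)-P\mu|\le\frac3{1-k}\,B(\mu^2),\qquad
|\beta(\mu)|\le\frac3{1-k}\,B\mu .
$$
\end{lemma}

\begin{proof}
The first inequality is clear. By invariance it is enough to check the other claims at $z=0$. The identity $P\lambda(0)=\lambda(0)$ follows from the mean value property, since $\int_\D(1-|w|^2)^2dA=\pi/3$. The function $\omega=\bar\partial F$ satisfies $\omega=\mu+\mu S\omega$, whence $\|\omega\|_2\le\|\mu\|_2/(1-k)$. Also $F(z)=z+b_1/z+\cdots$ with $b_1=\frac1\pi\int\omega\,dA$, and $\beta(\mu)(0)=3b_1$. Thus
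$$
|\beta(\mu)(0)-P\mu(0)|=\frac3\pi\Big|\int_\D\mu\,S\omega\,dA\Big|
\le\frac3\pi\,\frac{\|\mu\|_2^2}{1-k}.
$$
The last inequality of the lemma follows because $B(\mu^2)\le kB\mu$.
\end{proof}

\subsection{The barycentric extension}
Let $h$ be an orientation preserving homeomorphism of $\T$. By \cite{DE}, for each $z\in\D$ there is a unique $v=E(h)(z)\in\D$ with
\begin{equation}\label{eq:bary}
\Big\langle\frac{h-v}{1-\bar vh}\;\frac{1-|z|^2}{|\zeta-z|^2}\Big\rangle=0,
\end{equation}
and the real Jacobian of the left side with respect to $v$ does not vanish at this point. The map $E(h)$ is an orientation preserving diffeomorphism of $\D$ that extends $h$, and it is quasiconformal when $h$ is quasisymmetric. The operator $E$ commutes with composition by $\Aut$ on either side, and $E(h)(0)$ depends continuously on $h\in C(\T)$.

For $\mu\in M$ let $\sigma(\mu)\in M$ be the dilatation of $E(h_\mu)$. Then $\sigma$ commutes with every $\gamma^*$ and is constant on equivalence classes. So $\sigma=s\circ\beta$ for a map $s:T\to M$ with $\beta\circ s=\mathrm{id}$. This is the \emph{Douady--Earle section}.

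\subsection{The harmonic extension}
Let $\Delta$ be the Laplacian of the hyperbolic metric $4|dz|^2/(1-|z|^2)^2$. Harmonic maps of $\D$ are taken with respect to this metric in both domain and range.

\begin{theorem}\label{thm:known}
\
\begin{enumerate}
\item[(a)] {\rm(Wan \cite{Wan})} For each $\lambda\in\cH$ the equation
\begin{equation}\label{eq:bochner}
\Delta u=e^{2u}-|\lambda|^2e^{-2u}-1
\end{equation}
has a bounded solution $u_\lambda\ge0$, and $\mu_\lambda=e^{-2u_\lambda}\lambda$ belongs to $M$. A quasiconformal self-map of $\D$ is a harmonic diffeomorphism if and only if its dilatation is some $\mu_\lambda$. Its Hopf differential is then $\varphi=4(1-|z|^2)^{-2}\,\bar\lambda$.
\item[(b)] The map $W:\cH\to T$, $W(\lambda)=\beta(\mu_\lambda)$, is injective {\rm(Li and Tam \cite{LT})}, is a real-analytic diffeomorphism onto an open set {\rm(Tam and Wan \cite{TW})}, and is onto {\rm(Markovic \cite{Ma2})}.
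\end{enumerate}
\end{theorem}

Let $Y$ be the Banach space of complex functions $u\in L^\infty(\D)$ with $\Delta u\in L^\infty(\D)$ in the sense of distributions. We shall use that
\begin{equation}\label{eq:iso}
V-\Delta:Y\to L^\infty(\D)\ \text{ is an isomorphism if }\ 0<c_1\le V\le c_2 .
\end{equation}
For constant $V$ this is a standard consequence of the maximum principle, and the inverse has norm $1/V$ on $L^\infty$. The general case follows by a Neumann series, because $(c_2-V)(c_2-\Delta)^{-1}$ has norm at most $1-c_1/c_2$.

The difference of two bounded real solutions of \eqref{eq:bochner} is annihilated by such an operator, so $u_\lambda$ is the only one. Hence $u_0=0$, $u_{\gamma^*\lambda}=u_\lambda\circ\gamma$, and $W$ commutes with every $\gamma^*$.

\section{The general theorem}\label{sec:general}

\subsection{From size estimates to analyticity}
We begin with the form of the Cauchy integral trick that suits our purposes.

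\begin{theorem}\label{thm:cauchy}
Let $X$ be admissible, let $U$ be an open subset of a complex Banach space $Z$, and let $\Phi:U\to L^\infty(\D)$ be holomorphic. Let $D:Z\to X$ satisfy
$$
0\le D(x+zy)\le Dx+|z|\,Dy,\qquad \|Dx\|_X\le C\|x\|_Z,
$$
for $x,y\in Z$ and $z\in\C$. Suppose that, for some nonnegative $m_0\in X$,
\begin{equation}\label{eq:hyp}
|\Phi(x)|\le m_0+Dx,\qquad x\in U.
\end{equation}
Then $\Phi$ is holomorphic as a map from $U$ to $X$. Moreover, if $x+zy\in U$ for $|z|\le r$, then
\begin{equation}\label{eq:cauchy}
\Big|\frac{d^n}{dz^n}\Phi(x+zy)\big|_{z=0}\Big|
\le\frac{n!}{r^n}\,(m_0+Dx+r\,Dy),\qquad n\ge0.
\end{equation}
\end{theorem}

\begin{proof}
The $n$th Taylor coefficient of $z\mapsto\Phi(x+zy)$ is the $L^\infty$-valued integral
$$
a_n=\frac1{2\pi i}\int_{|z|=r}\frac{\Phi(x+zy)}{z^{n+1}}\,dz .
$$
Put $m=m_0+Dx+rDy\in X$. The set $\{g:|g|\le m\}$ is closed and absolutely convex in $L^\infty$, and it contains $\Phi(x+zy)$ for $|z|=r$. Hence $|a_n|\le r^{-n}m$, which is \eqref{eq:cauchy}. Consequently $a_n\in X$, and $\sum a_nz^n$ converges in $X$ for $|z|<r$, necessarily to $\Phi(x+zy)$. Thus $\Phi:U\to X$ is holomorphic on complex lines. It is locally bounded by \eqref{eq:hyp}, and therefore holomorphic \cite[\S8]{Mu}.
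\end{proof}

\subsection{The Douady--Earle operator}
The next result contains part (a) of Theorem \ref{thm:main}. The factor $n!$ in it has the same origin as in the estimates for iterated commutators in \cite{BMMST}.

\begin{theorem}\label{thm:DE}
For every admissible $X$, the map $\sigma:M_X\to M_X$ is real-analytic. Moreover, for each $k<1$ there is $C=C(k)$ such that, if $\|\mu\|_\infty\le k$, then $|\sigma(\mu)|\le C\,B\mu$ and
\begin{equation}\label{eq:deriv}
\Big|\frac{d^n}{dt^n}\sigma(\mu+t\nu)\big|_{t=0}\Big|
\le n!\,C^n\,\|\nu\|_\infty^{n-1}\big(B\nu+\|\nu\|_\infty\,B\mu\big)
\end{equation}
for all $\nu\in L^\infty(\D)$ and $n\ge1$, where $t$ is real.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:DE}}
We first measure the distance from $f^\nu$ to the identity in terms of an integral norm of $\nu$. Let
$$
b(\xi)=-\big|\log|\xi|\big|\in BMO(\C),\qquad\text{so that}\quad e^{b(\xi)}=\min\{|\xi|,|\xi|^{-1}\}.
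$$

\begin{lemma}\label{lem:log}
For each $k<1$ there are $t\in(0,1/4]$ and $C$ with the following property. Let $\nu\in L^\infty(\C)$ with $\|\nu\|_\infty\le k$, and let $\alpha(\xi)=\log(f^\nu(\xi)/\xi)$ be the continuous branch on $\C\setminus\{0\}$ with $\alpha(1)=0$. Then
$$
\int_\C|\nabla\alpha|^2e^{2tb}\,dA\le C\int_\C|\nu|^2e^{2tb}\,\frac{dA}{|\xi|^2}.
$$
\end{lemma}

\begin{proof}
For real $|x|\le1/2$ the weight $e^{2xb}$ is the minimum or the maximum of $|\xi|^{2x}$ and $|\xi|^{-2x}$, so it lies in $A_2(\C)$ uniformly in $x$. By the weighted inequality for singular integrals \cite{CF}, the operators $\Psi(z)=e^{zb}Se^{-zb}$, $|z|\le1/2$, are bounded on $L^2(\C)$ by an absolute constant $C_0$. They depend holomorphically on $z$, as one sees by testing on functions with compact support in $\C\setminus\{0\}$. For $0<t\le1/4$ we have
$$
\Psi(t)-S=\frac t{2\pi i}\int_{|z|=1/2}\frac{\Psi(z)}{z(z-t)}\,dz .
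$$
Hence the norm of $S$ on $L^2(e^{2tb})$ is at most $1+4C_0t$. (This is an instance of the continuity of weighted norms studied in \cite{PV}.) Fix $t$ so that $k(1+4C_0t)<1$.

The branch $\alpha$ exists because $f^\nu$ preserves orientation, and the Beltrami equation becomes
\begin{equation}\label{eq:alpha}
\bar\partial\alpha=\nu\,(\partial\alpha+1/\xi).
\end{equation}
Suppose first that $\nu$ vanishes near $0$ and $\infty$. Then $\alpha$ is holomorphic at both points, so $\nabla\alpha\in L^2(\C)\subset L^2(e^{2tb})$ and $\partial\alpha=S\bar\partial\alpha$. Taking norms in $L^2(e^{2tb})$ in \eqref{eq:alpha} gives
$$
\|\bar\partial\alpha\|\le k(1+4C_0t)\,\|\bar\partial\alpha\|+\|\nu/\xi\|,
$$
and the estimate follows. In general, apply this to the restrictions of $\nu$ to $\{1/j<|\xi|<j\}$. By Proposition \ref{prop:qc} (a) the corresponding functions $\alpha_j$ converge to $\alpha$ locally uniformly in $\C\setminus\{0\}$, and we conclude by lower semicontinuity.
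\end{proof}

Next we extend the dilatation of $E(h)$ at the origin to maps $h$ that leave the circle. For $k<1$ let $\mathcal F_k=\{h_\mu:\|\mu\|_\infty\le k\}$, a compact subset of $C(\T)$.

\begin{lemma}\label{lem:theta}
There are $\rho>0$ and a bounded holomorphic function $\Theta$ on the $\rho$-neighborhood of $\mathcal F_k$ in $C(\T)$ such that $\Theta(h_\mu)=\sigma(\mu)(0)$ whenever $h_\mu$ lies in this neighborhood. If $g\in C(\T)$ is close enough to $\zeta$, then
\begin{enumerate}
\item[(a)] $\Theta(\ell\circ g)=\Theta(g)$ for every M\"obius transformation $\ell$ of the sphere close enough to the identity;
\item[(b)] $|\Theta(g)|\le C\big(|\av{\zeta g}|+\av{|g-\zeta|^2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E(h)(0)=0$. Differentiating \eqref{eq:bary} at $z=v=0$ we get
$$
dv-\av{h^2}\,d\bar v=\av{\bar\zeta h}\,dz+\av{\zeta h}\,d\bar z .
$$
Solve for $dv$ and use $\bar h=1/h$. It follows that the dilatation of $E(h)$ at $0$ is
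$$
\Sigma(h)=\frac{\av{\zeta h}+\av{h^2}\av{\zeta/h}}{\av{\bar\zeta h}+\av{h^2}\av{\bar\zeta/h}} .
$$
The denominator equals $(1-|\av{h^2}|^2)\,\partial E(h)(0)\ne0$. Thus $\Sigma$ is holomorphic near $h$ in $C(\T)$. Note that $\Sigma(cg)=\Sigma(g)$ for constants $c\neq0$.

Write $\ell_{v,w}(x)=(x-v)/(1-wx)$ and consider the system
\begin{equation}\label{eq:system}
\Lambda(g,v,w):=\big(\av{\ell_{v,w}\circ g},\ \av{1/(\ell_{v,w}\circ g)}\big)=(0,0),
\end{equation}
which is holomorphic in $(g,v,w)$. If $h$ is a homeomorphism and $v_h=E(h)(0)$, then $(h,v_h,\bar v_h)$ is a solution. The two components of $\Lambda(h,v,\bar v)$ are conjugate. Hence the complex Jacobian of $\Lambda$ in $(v,w)$ at this solution is the real Jacobian of \eqref{eq:bary}, which is not zero.

By the implicit function theorem and compactness there are $r,\rho>0$ with the following property. If $h\in\mathcal F_k$ and $\|g-h\|_\infty<\rho$, then \eqref{eq:system} has exactly one solution within $2r$ of $(v_h,\bar v_h)$ in the maximum norm; it lies within $r$ of this point and is holomorphic in $g$. Decrease $\rho$ so that $|v_h-v_{h'}|<r$ for every homeomorphism $h'$ within $2\rho$ of $h\in\mathcal F_k$. Then the solutions attached to different $h$ agree, and they define a holomorphic map $g\mapsto(v(g),w(g))$ which equals $(v_g,\bar v_g)$ when $g$ is a homeomorphism of $\T$. Set
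$$
\Theta(g)=\Sigma(\tilde g),\qquad \tilde g=\ell_{v(g),w(g)}\circ g .
$$
For small $\rho$ this is bounded and holomorphic. The naturality of $E$ gives $\Theta(h_\mu)=\sigma(\mu)(0)$.

To prove (a), write $\ell_{v(g),w(g)}\circ\ell^{-1}=c\,\ell_{v',w'}$ with $(c,v',w')$ close to $(1,0,0)$. Then $\ell_{v',w'}\circ\ell\circ g=\tilde g/c$. So $(v',w')$ is the solution of \eqref{eq:system} for $\ell\circ g$, and $\Theta(\ell\circ g)=\Sigma(\tilde g/c)=\Theta(g)$.

To prove (b), let $d=g-\zeta$ and $(v,w)=(v(g),w(g))$. The derivative of $\Lambda$ in $(v,w)$ at $(\zeta,0,0)$ is minus the identity. Therefore
$$
|v|+|w|\le C\,|\Lambda(g,0,0)|\le C\av{|d|}.
$$
Pointwise on $\T$ we have $\tilde g=\zeta+d-v+w\zeta^2+O(|d|^2+|v|^2+|w|^2)$. Since positive powers of $\zeta$ have mean zero,
$$
\av{\zeta\tilde g}=\av{\zeta g}+O\big(\av{|d|^2}\big),\qquad
\av{\tilde g^2}=2\av{\zeta g}+O\big(\av{|d|^2}\big).
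$$
Both $\av{\zeta/\tilde g}$ and the denominator of $\Sigma(\tilde g)$ are close to $1$, and (b) follows.
\end{proof}

By Proposition \ref{prop:qc} (b) we can fix $\eta=\eta(k)\in(0,1-k)$ so that $f^\nu|_\T$ is in the domain of $\Theta$ for all $\nu$ in
$$
U_k=\{\nu\in L^\infty(\C):\ \|\nu-\hat\mu\|_\infty<\eta\ \text{ for some }\mu\text{ with }\|\mu\|_\infty\le k\}.
$$
This open set is invariant under every $\gamma^*$. For $\nu\in U_k$ define
$$
\Phi(\nu)(z)=\Theta\big(f^{\gamma_z^*\nu}|_\T\big),\qquad z\in\D .
$$
The map $z\mapsto\gamma_z^*\nu$ is continuous in measure, so $\Phi(\nu)$ is a continuous function. For fixed $z$ the value $\Phi(\nu)(z)$ is holomorphic in $\nu$, with a bound independent of $z$ and $\nu$. Hence $\Phi:U_k\to L^\infty(\D)$ is holomorphic. If $\hat\mu\in U_k$, then
\begin{equation}\label{eq:real}
\Phi(\hat\mu)(z)=\sigma(\gamma_z^*\mu)(0)=\sigma(\mu)(z).
\end{equation}
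For $\nu\in L^\infty(\C)$ and $z\in\D$ we put $\nu^\flat(z)=|\nu(z)|+|\nu(1/\bar z)|$.

\begin{proposition}\label{prop:dom}
There is $C=C(k)$ such that
\begin{equation}\label{eq:dom}
|\Phi(\nu)|\le C\,B\nu^\flat,\qquad\nu\in U_k .
\end{equation}
\end{proposition}

\begin{proof}
Since $(\gamma_z^*\nu)^\flat=\nu^\flat\circ\gamma_z$, we only have to show that
$$
|\Theta(f^\nu|_\T)|\le C\varepsilon,\qquad\text{where}\quad\varepsilon=\int_\D\nu^\flat\,dA .
$$
As $\Theta$ is bounded, we may assume that $\varepsilon$ is as small as we please in terms of $k$.

Let $t$ be given by Lemma \ref{lem:log} for the bound $k+\eta$. By Fubini's theorem there is a point $p$ with $|p|\le1/2$ and
$$
\int_\D\nu^\flat(w)\,|w-p|^{2t-2}\,dA(w)\le C\varepsilon .
$$
Write $\gamma=\gamma_p$, $\nu_1=\gamma^*\nu$, $\alpha(\xi)=\log(f^{\nu_1}(\xi)/\xi)$ and $c=\av{\alpha}$. The map $\gamma$ is bi-Lipschitz on $\D$ with an absolute constant, and the measure $e^{2tb}dA/|\xi|^2$ is invariant under reflection in $\T$. Using $|\nu_1|^2\le|\nu_1|$ and Lemma \ref{lem:log} we get
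\begin{equation}\label{eq:energy}
\int_\D\nu_1^\flat\,dA\le C\varepsilon,\qquad
\int_\D|\nabla\alpha|^2|\xi|^{2t}\,dA\le C\int_\D\nu_1^\flat\,|\xi|^{2t-2}\,dA\le C\varepsilon .
\end{equation}
The trace and Poincar\'e inequalities in $\{1/2<|\xi|<1\}$ then give
\begin{equation}\label{eq:trace}
\av{|\alpha-c|^2}\le C\varepsilon .
\end{equation}

The map $g=\gamma\circ(e^{-c}f^{\nu_1})\circ\gamma^{-1}$ has dilatation $\nu$, so $f^\nu=\ell\circ g$ for a M\"obius transformation $\ell$. By Proposition \ref{prop:qc} (a), both $f^\nu$ and $f^{\nu_1}$ are uniformly close to the identity when $\varepsilon$ is small. Then $\alpha$ is uniformly small on $\T$, and $g$ and $\ell$ are close to the identity as well. By Lemma \ref{lem:theta} it now suffices to prove that
$$
\av{|g-\zeta|^2}\le C\varepsilon\qquad\text{and}\qquad|\av{\zeta g}|\le C\varepsilon .
$$

For $\xi\in\T$ we have
$$
g(\gamma(\xi))-\gamma(\xi)=\gamma(\xi e^{\alpha(\xi)-c})-\gamma(\xi)
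=\gamma'(\xi)\,\xi\,(\alpha(\xi)-c)+O(|\alpha(\xi)-c|^2).
$$
Together with \eqref{eq:trace} this gives the first inequality. It also gives
\begin{align*}
\av{\zeta g}=\frac1{2\pi i}\int_\T(g(\zeta)-\zeta)\,d\zeta
&=\frac1{2\pi i}\int_\T\gamma'(\xi)^2\,\xi\,(\alpha(\xi)-c)\,d\xi+O(\varepsilon)\\
&=\frac1\pi\int_\D(\gamma')^2\,\nu_1\,(1+\xi\,\partial\alpha)\,dA+O(\varepsilon).
\end{align*}
The last step uses Green's formula and \eqref{eq:alpha}. The origin contributes nothing, because $\alpha(\xi)=O(\log(1/|\xi|))$ there by the H\"older continuity of $f^{\nu_1}$ and its inverse. Finally, $|\xi|\le|\xi|^t$ in $\D$, so \eqref{eq:energy} and the Cauchy--Schwarz inequality show that the last integral is $O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DE}]
Let $Z=\{\nu\in L^\infty(\C):\nu^\flat\in X\}$ with the norm $\|\nu^\flat\|_X$. This is a Banach space isomorphic to $X\times X$, and $U_k\cap Z$ is open in it. By Proposition \ref{prop:dom}, Theorem \ref{thm:cauchy} applies with $m_0=0$ and $D\nu=C\,B\nu^\flat$. Thus $\Phi:U_k\cap Z\to X$ is holomorphic. By \eqref{eq:real}, on $\{\mu\in X:\|\mu\|_\infty<k\}$ the map $\sigma$ is the composition of $\Phi$ with the bounded real-linear map $\mu\mapsto\hat\mu$. Since $k<1$ is arbitrary, $\sigma:M_X\to M_X$ is real-analytic.

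For the pointwise bounds take $X=L^\infty(\D)$ and note that $\hat\mu^\flat=2|\mu|$. The first bound is \eqref{eq:dom}. The second is \eqref{eq:cauchy} with $x=\hat\mu$, $y=\hat\nu$ and $r=\eta/(2\|\nu\|_\infty)$.
\end{proof}

\section{Harmonic maps}\label{sec:harmonic}

We now consider the harmonic extension. No formula expresses it in terms of its boundary values, and only the map $W$, which goes in the opposite direction, is explicit. We will therefore have to verify \eqref{eq:hyp} for an inverse function.

\begin{theorem}\label{thm:harm}
Let $X$ be admissible.
\begin{enumerate}
\item[(a)] The map $\beta:M_X\to\cH_X$ is holomorphic. Its image $T_X$ is the open subset $T\cap X$ of $\cH_X$, and the quotient topology of $T_X$ is the topology of $X$.
\item[(b)] The map $W$ is a real-analytic diffeomorphism of $\cH_X$ onto $T_X$.
\item[(c)] The harmonic section $\tau\mapsto\mu_{W^{-1}(\tau)}$ and the Douady--Earle section $s$ are real-analytic maps from $T_X$ to $M_X$.
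\end{enumerate}
\end{theorem}

The proof requires a lemma. It says that a harmonic map is nearly an isometry at those points from which its boundary values look nearly like a M\"obius transformation.

\begin{lemma}\label{lem:small}
Let $\lambda\in\cH$ and $\tau=W(\lambda)$. For each $\delta>0$ there is $C_\delta$, depending also on $\lambda$, such that
$$
|\lambda|+u_\lambda\le\delta+C_\delta\,B\tau\qquad\text{in }\D .
$$
\end{lemma}

\begin{proof}
The left side is bounded. So, if the claim fails, there are points $z_j$ with $B\tau(z_j)\to0$ and $|\lambda(z_j)|+u_\lambda(z_j)>\delta$. Put $\lambda_j=\gamma_{z_j}^*\lambda$ and $u_j=u_\lambda\circ\gamma_{z_j}=u_{\lambda_j}$. The functions $\lambda_j\in\cH$, $u_j$ and $\Delta u_j$ are uniformly bounded. By Montel's theorem and interior estimates we may assume that $\lambda_j\to\lambda'\in\cH$ and $u_j\to u'$ locally uniformly. Then $u'$ is a bounded real solution of \eqref{eq:bochner} for $\lambda'$, so $u'=u_{\lambda'}$.

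It follows that $\mu_{\lambda_j}\to\mu_{\lambda'}$ pointwise, while $\|\mu_{\lambda_j}\|_\infty=\|\mu_\lambda\|_\infty<1$. By Proposition \ref{prop:qc} (a), $W(\lambda_j)\to W(\lambda')$ pointwise. On the other hand,
$$
\frac1\pi\int_\D|W(\lambda_j)|\,dA=B\tau(z_j)\longrightarrow0 .
$$
Thus $W(\lambda')=0=W(0)$. Since $W$ is injective, $\lambda'=0$ and $u'=0$. This contradicts $|\lambda_j(0)|+u_j(0)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
Lemma \ref{lem:bers} and Theorem \ref{thm:cauchy}, applied on each set $\{\mu\in X:\|\mu\|_\infty<k\}$, show that $\beta:M_X\to\cH_X$ is holomorphic. In particular $T_X\subset T\cap X$.

We next complexify $W$ near an arbitrary point $\lambda_*\in\cH$. Write $u_*=u_{\lambda_*}$ and $\tau_*=W(\lambda_*)$. The map
$$
Y\times L^\infty(\D)\ni(u,q)\longmapsto\Delta u-e^{2u}+qe^{-2u}+1\in L^\infty(\D)
$$
is holomorphic and vanishes at $(u_*,|\lambda_*|^2)$. Its derivative in $u$ at this point is $\Delta-V$, where $V=2e^{2u_*}+2|\lambda_*|^2e^{-2u_*}\ge2$. By \eqref{eq:iso} and the implicit function theorem, its zero set is locally the graph of a holomorphic map $q\mapsto u[q]$. By local uniqueness $u[q]$ is real for real $q$, so $u[|\lambda|^2]=u_\lambda$.

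Let $\overline\cH=\{\bar\lambda:\lambda\in\cH\}\subset L^\infty(\D)$. The space $\cH\times\overline\cH$ is the complexification of its real subspace $\{(\lambda,\bar\lambda)\}$. On a neighborhood $N$ of $(\lambda_*,\bar\lambda_*)$ in this space define the holomorphic map
$$
\widetilde W(\lambda,\kappa)=\Big(\beta(e^{-2u}\lambda),\ \overline{\beta(e^{-2\bar u}\bar\kappa)}\Big),\qquad u=u[\lambda\kappa].
$$
We take $N$ so small that, for some $A$ and some $k<1$, throughout $N$ the functions $u,\lambda,\kappa$ are bounded by $A$, and $e^{-2u}\lambda$, $e^{-2u}\kappa$ are bounded by $k$. We have $\widetilde W(\lambda,\bar\lambda)=(W(\lambda),\overline{W(\lambda)})$. By Theorem \ref{thm:known} (b), the derivative of $\widetilde W$ at $(\lambda_*,\bar\lambda_*)$ is therefore invertible.

Let $Z=\cH_X\times\overline{\cH_X}$, where the bar again denotes complex conjugation. Since $|e^{-2u}\lambda|\le e^{2A}|\lambda|$, Theorem \ref{thm:cauchy} shows that $(\lambda,\kappa)\mapsto e^{-2u}\lambda$ is holomorphic from $N\cap Z$ to $X$. As $\lambda_*$ is arbitrary, $\lambda\mapsto\mu_\lambda$ is real-analytic from $\cH_X$ to $M_X$. Hence $W:\cH_X\to\cH_X$ is real-analytic, and
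\begin{equation}\label{eq:incl}
W(\cH_X)\subset T_X\subset T\cap X .
\end{equation}

We turn to the inverse. Assume now that $\tau_*\in X$; we do not assume that $\lambda_*\in X$. Let $(\lambda,\kappa)\in N$ and $(\tau,\tau')=\widetilde W(\lambda,\kappa)$. With $\mu=e^{-2u}\lambda$, Lemma \ref{lem:bers} gives
\begin{equation}\label{eq:quad}
|\tau-\lambda|\le|\beta(\mu)-P\mu|+|P(\mu-\lambda)|\le C_1\,B\big((|u|+|\lambda|)\,|\lambda|\big),
\end{equation}
where $C_1$ depends only on $A$ and $k$. Let $L$ be the constant in the definition of admissibility and take $\delta=1/(4C_1L)$. Shrink $N$ so that $\widetilde W$ maps it biholomorphically onto an open set $N'$, and so that
$$
\|u-u_*\|_\infty+\|\lambda-\lambda_*\|_\infty+\|\kappa-\bar\lambda_*\|_\infty\le\delta\qquad\text{on }N .
$$
Lemma \ref{lem:small}, applied to $\lambda_*$, then yields
$$
(|u|+|\lambda|)\,|\lambda|\le2\delta\,|\lambda|+AC_\delta\,B\tau_* .
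$$
Inserting this in \eqref{eq:quad} we obtain, with $C_2=AC_1C_\delta$,
\begin{equation}\label{eq:selfbound}
|\lambda|\le|\tau|+C_2\,B^2\tau_*+\frac1{2L}\,B\lambda .
\end{equation}
Consider the Rubio de Francia operator
$$
\mathcal Rm=|m|+\sum_{n\ge1}\frac{B^nm}{(2L)^n}.
$$
It is sublinear and satisfies $\|\mathcal Rm\|_X\le2\|m\|_X$. Iterate \eqref{eq:selfbound}. After $n$ steps the remainder is $(2L)^{-n}B^n\lambda\le2^{-n}A$, which tends to zero. Hence
\begin{equation}\label{eq:dominv}
|\lambda|\le m_0+\mathcal R\tau,\qquad m_0=C_2\,\mathcal R(B^2\tau_*)\in X .
\end{equation}
The same argument, applied to $\bar\kappa\in\cH$ and $\bar u$, gives $|\kappa|\le m_0+\mathcal R\tau'$.

By Theorem \ref{thm:cauchy}, both components of $\widetilde W^{-1}$ are holomorphic from $N'\cap Z$ to $X$. Restricting to the pairs $(\tau,\bar\tau)$, we see that $\lambda_*\in X$ and that $W^{-1}$ is real-analytic near $\tau_*$ in the norm of $X$. Since $W$ is onto $T$, every point of $T\cap X$ can serve as $\tau_*$. So equality holds in \eqref{eq:incl}, and (b) follows.

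The harmonic section is now a real-analytic right inverse of $\beta:M_X\to T\cap X$. A continuous map with a continuous right inverse is a quotient map, which completes the proof of (a). Finally, $s$ is the harmonic section followed by $\sigma$, so (c) follows from Theorem \ref{thm:DE}.
\end{proof}

\section{Applications}\label{sec:appl}

We first bring in the group, and then go through several choices of $X$. In each case the only point that needs checking is the boundedness of $B$.

\subsection{Fuchsian groups}
For a subgroup $G$ of $\Aut$, let $M_X(G)$ and $\cH_X(G)$ consist of the elements of $M_X$ and $\cH_X$ fixed by all $\gamma^*$, $\gamma\in G$. Thus $\cH_X(G)$ is a Banach space. Give $T_X(G)=\beta(M_X(G))$ the quotient topology.

\begin{corollary}\label{cor:G}
Let $X$ be admissible. Then $T_X(G)=T\cap\cH_X(G)$, with the topology of $X$. The Douady--Earle section $s:T_X(G)\to M_X(G)$ is real-analytic, and $(\tau,t)\mapsto\beta(t\,s(\tau))$, $0\le t\le1$, is a real-analytic contraction of $T_X(G)$. Moreover, $W$ is a real-analytic diffeomorphism of $\cH_X(G)$ onto $T_X(G)$.
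\end{corollary}

\begin{proof}
The maps $\beta$, $s$, $W$ and $W^{-1}$ commute with every $\gamma^*$, so they preserve $G$-invariance. It remains to restrict Theorem \ref{thm:harm} to the invariant elements.
\end{proof}

\subsection{The $BMO$ and $VMO$ Teichm\"uller spaces}
For $a\in\D$ let
$$
Q_a(m)=\int_\D\frac{|m\circ\gamma_a|^2}{1-|z|^2}\,dA(z)
=\int_\D\frac{1-|a|^2}{|1-\bar aw|^2}\,\frac{|m(w)|^2}{1-|w|^2}\,dA(w).
$$
The measure $|m|^2dA/(1-|w|^2)$ is a Carleson measure exactly when $\sup_aQ_a(m)<\infty$, and this supremum is comparable to the Carleson norm. It is a vanishing Carleson measure exactly when, in addition, $Q_a(m)\to0$ as $|a|\to1$; see \cite{Zhu}. Let $X_b$ and $X_v$ be the corresponding subspaces of $L^\infty(\D)$, with the norm $\|m\|_\infty+\sup_aQ_a(m)^{1/2}$.

Recall the Forelli--Rudin estimate \cite{Zhu},
\begin{equation}\label{eq:FR}
\int_\D\frac{(1-|z|^2)^\theta}{|1-\bar zw|^4}\,dA(z)\le C_\theta\,(1-|w|^2)^{\theta-2},\qquad-1<\theta<2 .
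\end{equation}
Since $(Bm)^2\le B(m^2)$, Fubini's theorem and the case $\theta=1$ give $Q_0(Bm)\le CQ_0(m)$. Replacing $m$ by $m\circ\gamma_a$ we get $Q_a(Bm)\le CQ_a(m)$ for all $a$. Hence $X_b$ and $X_v$ are admissible.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Corollary \ref{cor:G} with $X=X_b$. By Theorem \ref{thm:known} (a), the Hopf differential $\varphi$ attached to $\lambda$ satisfies $|\varphi|^2(1-|z|^2)^3=16|\lambda|^2/(1-|z|^2)$. So $\lambda\mapsto\varphi$ is a real-linear isomorphism of $\cH_{X_b}(G)$ onto the Banach space in the statement.
\end{proof}

\begin{remark}\label{rem:indep}
Part (a) of Theorem \ref{thm:main} can be obtained without harmonic maps. Since $s\circ\beta=\sigma$, Theorem \ref{thm:DE} alone shows that $s$ is continuous for the quotient topology, and hence that $T_b(G)$ is contractible. Analyticity follows by composing $\sigma$ with the local holomorphic right inverses of $\beta$ on $T_b$ constructed by Shen and Wei \cite{SW}.
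\end{remark}

The choice $X=X_v$ improves the continuity theorem of \cite{TWS} to analyticity. Unlike the section in \cite{WM}, this one is conformally natural. We also obtain a description of $A_\infty$ in terms of harmonic maps, by combining Theorem \ref{thm:harm} with the description of $T_b$ in \cite{AZ,FKP}.

\begin{corollary}
Let $h$ be a quasisymmetric homeomorphism of $\T$, and let $\varphi$ be the Hopf differential of its quasiconformal harmonic extension. Then $h$ is absolutely continuous with $|h'|\in A_\infty$ if and only if $|\varphi|^2(1-|z|^2)^3\,dA$ is a Carleson measure.
\end{corollary}

\subsection{Asymptotically conformal classes}
Let $X_0$ be the space of $m\in L^\infty(\D)$ whose essential supremum on $\{r<|z|<1\}$ tends to $0$ as $r\to1$. It is admissible by dominated convergence. Harmonic maps in this class were studied in \cite{Ma1}.

The intersection of two admissible spaces is admissible, and Theorem \ref{thm:harm} (a) gives $T_{X_b\cap X_0}=T_b\cap T_{X_0}$. Hence the space of asymptotically conformal elements of $T_b$ has a global real-analytic section with values in $M_{X_b\cap X_0}$. This answers the question of Matsuzaki and Tao \cite{MT}.

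\subsection{Integrable Teichm\"uller spaces}
Let $1\le p<\infty$, let $G$ be a Fuchsian group, and equip $\D/G$ with the hyperbolic area. Put $m^G=\sup_{\gamma\in G}|m\circ\gamma|$, and let $X$ be defined by the norm
$$
\|m\|_\infty+\|m^G\|_{L^p(\D/G)} .
$$
With respect to hyperbolic area, the kernel of $B$ is symmetric and M\"obius invariant, and has integral $1$ in each variable. By Schur's test, $B$ is a contraction of $L^p(\D/G)$. As $(Bm)^G\le B(m^G)$, the space $X$ is admissible.

Here $M_X(G)$ is the set of $p$-integrable Beltrami coefficients on $\D/G$. Thus the $p$-integrable Teichm\"uller space of any Fuchsian group is real-analytically diffeomorphic to a Banach space, and its Douady--Earle section is real-analytic. For the trivial group and $p\ge2$, the barycentric extension was treated in \cite{Cui,Ta}. For $1\le p<2$ we do not know of an earlier proof that it preserves the class.

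\subsection{Power decay}
For $0<\theta<2$, the space with norm $\|(1-|z|^2)^{-\theta}m\|_\infty$ is admissible by \eqref{eq:FR}. When $\theta<1$ it corresponds to circle diffeomorphisms of class $C^{1+\theta}$, for which Matsuzaki \cite{Mat} proved that the Douady--Earle section is continuous. Theorem \ref{thm:harm} gives analyticity in the whole range $0<\theta<2$.

\end{document}
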